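\documentclass{amsproc}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Integrality of invariants of isogenous abelian surfaces]{A short proof
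  of the integrality of invariants of isogenous abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem that van Bommel, Chidambaram, Costa and
  Kieffer use to certify isogeny classes of principally polarized abelian
  surfaces over~$\Q$. It says that the suitably scaled values of an integral
  Siegel modular form at the Hecke neighbors of such a surface are algebraic
  integers, which the Galois group permutes as it permutes the kernels of the
  isogenies. The original proof goes through Igusa's determination of the ring
  of modular forms over~$\Z$. We replace that result by one change of variables
  in Fourier expansions.
\end{abstract}

\maketitle

\section{Introduction}

An approximation to a complex number can show that it is not an integer, but
never that it is irrational. To rule out rational isogenies by analytic
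methods, one therefore wants the invariants of the isogenous varieties to be
algebraic integers. For elliptic curves, this comes down to an easy fact about
$q$-expansions. In a given weight, the forms $E_4^aE_6^b\Delta^c$ with
$b\leq 1$ begin with distinct powers of~$q$, each with coefficient~$1$, so they
are a $\Z$-basis of the modular forms with integral coefficients. The only
denominators needed to write such a form in terms of $E_4$ and~$E_6$ thus come
from $\Delta=12^{-3}(E_4^3-E_6^2)$.

Van Bommel, Chidambaram, Costa and Kieffer~\cite{BCCK} gave an algorithm that
computes the isogeny class of a principally polarized (p.p.) abelian
surface~$A$ over~$\Q$ with $\End(A_{\Qbar})=\Z$. The main theorem behind it,
\cite[Thm.~4.11]{BCCK}, is the required integrality statement in dimension~$2$,
and holds with no assumption on endomorphisms. In this paper, we prove it again,
with the same hypotheses and scaling factors, as Theorem~\ref{thm:main}. The
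original proof has three ingredients:
\begin{enumerate}
\item If $f$ is a Siegel modular form of even weight~$k$ with integral Fourier
  coefficients, then $12^kf$ is an integral polynomial in the four standard
  generators $M_4,M_6,M_{10},M_{12}$.
\item Symmetric functions of the Hecke translates of~$f$ are again modular
  forms with integral Fourier coefficients.
\item These translates compute the values of~$f$, viewed as an algebraic
  modular form, on quotients of~$A$.
\end{enumerate}

The depth lies in the first ingredient. It is quoted from
Kieffer~\cite[\S2.1]{Kieffer}, and is a consequence of Igusa's
description~\cite{Igusa79} of the even-weight forms over~$\Z$ by fourteen
generators, of weights up to~$48$. The ring is much easier to describe once $6$
is inverted (see Nagaoka~\cite{Nagaoka} and Ichikawa~\cite{Ichikawa}), but that
description gives no bound at the primes $2$ and~$3$. Modulo these primes,
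$M_{10}$ and~$M_{12}$ even have the same Fourier
expansion~\cite[Lemma~4.8]{KT}.

In Section~\ref{sec:forms}, we prove~(1) in half a page. After the substitution
\[
  q_1=12^3t_1,\qquad q_2=12^3t_2,\qquad q_3=1+12t_3,
\]
each of $M_4^3-M_6^2$, $M_{10}$ and~$M_{12}$ is divisible by its leading
coefficient, and the three leading monomials are multiplicatively independent.
The argument for elliptic curves then applies unchanged. That argument is the
one behind V.~Miller's basis~\cite[Chap.~X, \S4]{Lang}, and leading terms of
Siegel modular forms in the variables~$q_j$ have been used before, for instance
by Kikuta and Takemori~\cite{KT}. The substitution is, to our knowledge, new.

For the other two ingredients, we keep the plan of~\cite{BCCK} and give direct
proofs by standard arguments in Sections~\ref{sec:hecke}
and~\ref{sec:invariants}. Since our version of~(1) holds over any subring
of~$\C$, in~(2) we need not descend from a cyclotomic ring to~$\Z$. In~(3), we
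write each isogeny as a single linear map instead of factoring it through a
double coset decomposition.

Beyond textbook facts, the proof uses two results: the structure of the ring of
modular forms over~$\C$, and the algebraic interpretation of modular forms.
Both already enter the definition of modular invariants, and they are stated
in~\S\ref{sub:generators}. The steps of the algorithm of~\cite{BCCK} that do
not involve the theorem, such as bounding the isogeny degrees and
reconstructing curves, are not revisited here.

\section{Siegel modular forms}
\label{sec:forms}

In this section, we fix notation and bound the denominators that appear when a
modular form is written in terms of the generators.

\subsection{Generators and modular invariants}
\label{sub:generators}

Let $\Half_2$ be the Siegel upper half space, let $\Gamma=\Sp(4,\Z)$, and let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in $2\times2$
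blocks. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
is a real matrix such that $\gamma J\gamma^t$ is a positive multiple of~$J$,
and $\tau\in\Half_2$, we put
\[
  \gamma^*\tau=c\tau+d,\qquad \gamma\tau=(a\tau+b)(\gamma^*\tau)^{-1}.
\]
A \emph{modular form} of weight~$k$ is a holomorphic function~$f$ on~$\Half_2$
such that $f(\gamma\tau)=\det(\gamma^*\tau)^kf(\tau)$ for $\gamma\in\Gamma$.
With $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, it has a Fourier expansion
\[
  f(\tau)=\sum_T\alpha(T)\,\e(\tr T\tau),
\]
where $T$ runs through the positive semidefinite half-integral symmetric
matrices. For a cusp form, only definite~$T$ occur. Writing
$\tau=\left(\begin{smallmatrix}\tau_1&\tau_3\\
\tau_3&\tau_2\end{smallmatrix}\right)$ and $q_j=\e(\tau_j)$, we view this
expansion as an element of $\C[q_3^{\pm1}][[q_1,q_2]]$. Let $\fq$ be the ideal
$(q_1,q_2)$ of $\Z[q_3^{\pm1}][[q_1,q_2]]$.

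\begin{thm}[Igusa~\cite{Igusa62}; see also {\cite[\S6]{EZ}}]
  \label{thm:generators}
  The $\C$-algebra of modular forms of even weight is generated by two
  Eisenstein series $M_4,M_6$ and two cusp forms $M_{10},M_{12}$, of the
  indicated weights, whose expansions satisfy
  \begin{align*}
    M_4&\in 1+240(q_1+q_2)+\fq^2,&
    M_{10}&\in q_1q_2\,(q_3-2+q_3^{-1}+\fq),\\
    M_6&\in 1-504(q_1+q_2)+\fq^2,&
    M_{12}&\in q_1q_2\,(q_3+10+q_3^{-1}+\fq).
  \end{align*}
\end{thm}

These are the generators used in~\cite{BCCK}. They are the Maass lifts of the
Jacobi forms $240E_{4,1}$, $-504E_{6,1}$, $\phi_{10,1}$ and~$\phi_{12,1}$
of~\cite{EZ}, which have integral coefficients, so the integrality of these
four expansions does not depend on~\cite{Igusa79}.

All our vectors are row vectors. For $\tau\in\Half_2$, let
$\Pi_\tau=\left(\begin{smallmatrix}\tau\\1\end{smallmatrix}\right)$, a
$4\times2$ matrix, and set
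\[
  A_\tau=\C^2/\Z^4\Pi_\tau,\qquad
  \omega_\tau=(2\pi\sqrt{-1})^2\,dz_1\wedge dz_2.
\]
The alternating form~$J$ on~$\Z^4$ defines a principal polarization
of~$A_\tau$. Given a complex p.p.~abelian surface~$A$ and a nonzero
$\omega\in\wedge^2\Omega^1(A)$, choose an isomorphism $A\simeq A_\tau$. For a
modular form~$f$ of weight~$k$, the number
\begin{equation}
  \label{eq:value}
  f(A,\omega)=\lambda^kf(\tau),\qquad\text{where }\omega_\tau=\lambda\omega,
\end{equation}
does not depend on this choice. If $f$ has rational Fourier coefficients, then
it is an algebraic modular form over~$\Q$ \cite[Chap.~V, \S1]{FC}. In
particular, if $(A,\omega)$ is defined over $\Qbar\subset\C$, then
$f(A,\omega)\in\Qbar$ and
\begin{equation}
  \label{eq:galois}
  \sigma\bigl(f(A,\omega)\bigr)=f(\sigma A,\sigma\omega)
  \qquad\text{for all }\sigma\in\Gal(\Qbar/\Q).
\end{equation}
The \emph{modular invariants} of~$A$ are the point of the weighted projective
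space $\PP^{4,6,10,12}$ with coordinates $M_j(A,\omega)$ for
$j\in\{4,6,10,12\}$.

\subsection{Bounding denominators}

The next proposition is our replacement for Igusa's theorem over~$\Z$.

\begin{prop}
  \label{prop:denominators}
  Let $R$ be a subring of~$\C$, and let $f$ be a modular form of even
  weight~$k$ with Fourier coefficients in~$R$. Then $12^kf$ is an $R$-linear
  combination of monomials of weight~$k$ in $M_4,M_6,M_{10},M_{12}$.
\end{prop}

\begin{proof}
  Since $1+12t_3$ is a unit in $\Z[[t_3]]$, the substitution
  \[
    q_1=12^3t_1,\qquad q_2=12^3t_2,\qquad q_3=1+12t_3
  \]
  is a ring homomorphism from Fourier expansions to $\C[[t_1,t_2,t_3]]$, and it
  sends $f$ into $R[[t_1,t_2,t_3]]$. It maps $\fq$ into $12^3\ft$, where $\ft$
  is the ideal $(t_1,t_2)$ of $\Z[[t_1,t_2,t_3]]$, and it maps
  $q_3-2+q_3^{-1}$ to $12^2s$, where $s=t_3^2/(1+12t_3)$. As
  $3\cdot240+2\cdot504=12^3$, Theorem~\ref{thm:generators} gives
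  $M_4,M_6\in1+\ft$ and
  \begin{alignat*}{2}
    U&:=12^{-6}(M_4^3-M_6^2)&&\in t_1+t_2+\ft^2,\\
    V&:=12^{-8}M_{10}&&\in t_1t_2\,(s+\ft),\\
    W&:=12^{-7}M_{12}&&\in t_1t_2\,(1+12s+\ft).
  \end{alignat*}
  Order the monomials $t_1^{n_1}t_2^{n_2}t_3^{n_3}$ lexicographically by
  $(n_1,n_2,n_3)$, and call the smallest nonzero term of a series its
  \emph{leading term}. Then $M_4,M_6,U,V,W$ have integral coefficients, and
  their leading terms are $1$, $1$, $t_2$, $t_1t_2t_3^2$ and~$t_1t_2$.

  By Theorem~\ref{thm:generators} and the relation $M_6^2=M_4^3-12^6U$, we can
  write $f=\sum_Px_PP$ with $x_P\in\C$, where $P$ runs through the products
  \[
    P=M_4^aM_6^bU^uV^vW^w,\qquad b\in\{0,1\},\quad 4a+6b+12u+10v+12w=k.
  \]
  The leading term of~$P$ is $t_1^{v+w}t_2^{u+v+w}t_3^{2v}$, with
  coefficient~$1$. It determines $u,v,w$, hence $4a+6b$, hence $b$ and~$a$.
  So the products~$P$ have distinct leading terms, and we order them
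  accordingly. The coefficient in~$f$ of the leading monomial of~$P$ lies
  in~$R$, and it equals $x_P$ plus a $\Z$-linear combination of the $x_{P'}$
  with $P'<P$. By induction, every $x_P$ lies in~$R$.

  Finally, $12^{6u+8v+7w}P\in\Z[M_4,M_6,M_{10},M_{12}]$ and $6u+8v+7w\leq k$.
\end{proof}

\begin{remark}
  In weight~$16$, for example, the products are $M_4^4$, $M_4U$, $M_4W$
  and~$M_6V$, with leading terms $1<t_2<t_1t_2<t_1t_2t_3^2$. Their $\Z$-span
  contains the lattice of forms with integral Fourier coefficients, but is
  larger. The proof is short because it does not try to identify that lattice.
\end{remark}

\section{Hecke correspondences}
\label{sec:hecke}

In this section, we prove the two classical facts about Hecke correspondences
that we need. From now on, $\ell$ is a prime, $i\in\{1,2\}$, and $n=\ell^i$.

\subsection{Matrices and isogenies}

Let $A$ be a p.p.~abelian surface in characteristic zero. An \emph{$i$-step
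kernel} is a subgroup $K\subset A[n]$ that is maximal isotropic for the Weil
pairing and, if $i=2$, isomorphic to $(\Z/\ell\Z)^2\times\Z/\ell^2\Z$. We give
$A/K$ the unique principal polarization whose pullback is $n$ times that of~$A$
\cite[\S23]{Mumford}.

Let $D(n)$ be the set of integral $4\times4$ matrices~$\gamma$ that satisfy
$\gamma J\gamma^t=nJ$ and, if $i=2$, have rank one modulo~$\ell$. This set is
stable under multiplication by~$\Gamma$ on both sides. The map
$v\mapsto v\Pi_\tau/n$ identifies $(\Z/n\Z)^4$ with $A_\tau[n]$, and the
form~$J$ modulo~$n$ with the Weil pairing, up to sign. For $\gamma\in D(n)$,
let $K_\gamma\subset A_\tau[n]$ be the subgroup generated by the rows
of~$\gamma$.

\begin{lem}
  \label{lem:hecke}
  Let $\tau\in\Half_2$.
  \begin{enumerate}
  \item The map $\gamma\mapsto K_\gamma$ is a bijection from
    $\Gamma\backslash D(n)$ to the set of $i$-step kernels in~$A_\tau$.
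  \item Every coset contains a matrix
    $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, and for any
    such matrix, $\det d$ divides~$\ell^{i+1}$.
  \item For $\gamma\in D(n)$, the map $z\mapsto nz(\gamma^*\tau)^{-1}$ induces
    an isomorphism of p.p.~abelian surfaces
    $A_\tau/K_\gamma\simeq A_{\gamma\tau}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $\gamma$ is integral and $\gamma J\gamma^t=nJ$, then
  $n\gamma^{-1}=J\gamma^tJ^{-1}$ is integral too, so
  $n\Z^4\subset\Z^4\gamma\subset\Z^4$.

  (1) A subgroup $K=L/n\Z^4$ of $(\Z/n\Z)^4$ is maximal isotropic if and only
  if the lattice~$L$ is self-dual for~$J/n$. This means that $L$ has a
  symplectic basis for~$J/n$, that is, $L=\Z^4\gamma$ with
  $\gamma J\gamma^t=nJ$. Such a basis is unique up to the left action
  of~$\Gamma$. If $i=2$, then $K$ has order~$\ell^4$ and $\ell K$ is isomorphic
  to the row space of~$\gamma$ modulo~$\ell$. The extra conditions on $K$
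  and~$\gamma$ therefore both say that $\ell K$ has order~$\ell$.

  (2) The sublattice $L\cap(0\oplus\Z^2)$ of~$L$ is saturated and isotropic of
  rank~$2$, so a basis of it can be taken as the last two vectors of a
  symplectic basis. The lower left block of~$\gamma$ is then zero. For any
  such~$\gamma$ we have $ad^t=n$, so $\ell^{i+1}/\det d=\ell^{1-i}\det a$. If
  $i=2$, the rank condition shows that $\ell$ divides the minor $\det a$.

  (3) Since $\gamma\Pi_\tau=\Pi_{\gamma\tau}\cdot\gamma^*\tau$, the map sends
  $v\Pi_\tau$ to $v(n\gamma^{-1})\Pi_{\gamma\tau}$ for every real vector~$v$.
  The matrix $n\gamma^{-1}$ is integral and multiplies the form~$J$ by~$n$, and
  the preimage of~$\Z^4$ under it is $\frac1n\Z^4\gamma$. We obtain an isogeny
  with kernel~$K_\gamma$ that pulls the polarization of~$A_{\gamma\tau}$ back
  to $n$ times that of~$A_\tau$.
\end{proof}

We fix any set $S(n)$ of representatives of $\Gamma\backslash D(n)$ with zero
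lower left block. By the symplectic elementary divisor theorem, $D(\ell)$
and~$D(\ell^2)$ are the double cosets of $\Diag(1,1,\ell,\ell)$ and
$\Diag(1,\ell,\ell^2,\ell)$. The classical representatives listed
in~\cite[\S4.2]{BCCK} are thus one possible choice, and
$\gamma\mapsto K_\gamma$ is the correspondence used there.

\subsection{Symmetric functions}

For a modular form~$f$ of weight~$k$ and $\gamma\in D(n)$, we define
\[
  f_\gamma(\tau)=\biggl(\frac{\ell^{i+1}}{\det(\gamma^*\tau)}\biggr)^{k}
  f(\gamma\tau).
\]
The following argument is the usual one for modular polynomials; compare
\cite[Prop.~2.4]{Kieffer}. Let $\zeta=\e(1/n)$.

\begin{lem}
  \label{lem:symmetric}
  Assume that $f$ has integral Fourier coefficients. Then the $r$-th elementary
  symmetric function~$g_r$ of the $f_\gamma$, for $\gamma\in S(n)$, is a
  modular form of weight~$rk$ with Fourier coefficients in~$\Z[\zeta]$.
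\end{lem}

\begin{proof}
  For $\delta\in\Gamma$, the cocycle relation
  $(\gamma_1\gamma_2)^*\tau=\gamma_1^*(\gamma_2\tau)\cdot\gamma_2^*\tau$ gives
  \[
    f_{\delta\gamma}=f_\gamma\qquad\text{and}\qquad
    f_\gamma(\delta\tau)=\det(\delta^*\tau)^kf_{\gamma\delta}(\tau).
  \]
  Right multiplication by~$\delta$ permutes $\Gamma\backslash D(n)$, so $g_r$
  is modular of weight~$rk$.

  For $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in
  S(n)$, we have $d^{-1}=a^t/n$, and hence
  \[
    f_\gamma(\tau)=\biggl(\frac{\ell^{i+1}}{\det d}\biggr)^{k}
    \sum_T\alpha(T)\,\zeta^{\tr(Tba^t)}\,\e\bigl(\tr(a^tTa\,\tau)/n\bigr).
  \]
  Here $\tr(Tba^t)\in\Z$ because $ba^t$ is integral and symmetric, and the
  first factor is an integer by Lemma~\ref{lem:hecke}(2). Thus $f_\gamma$ is an
  absolutely convergent series in the functions $\e(\tr(T'\tau)/n)$, for $T'$
  half-integral and positive semidefinite, with coefficients in~$\Z[\zeta]$.
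  Such series form a ring, as each $T'$ is a sum of two such matrices in only
  finitely many ways. So $g_r$ is such a series, and we conclude by uniqueness
  of Fourier expansions.
\end{proof}

\section{Invariants of isogenous abelian surfaces}
\label{sec:invariants}

In this section, we prove the theorem and recall how it is used to detect
rational isogenies.

\subsection{Integrality and Galois action}

Let $A$ be a p.p.~abelian surface over~$\Q$. Choose a $\Q$-basis~$\omega$ of
$\wedge^2\Omega^1(A)$ for which the four rational numbers $m_j=M_j(A,\omega)$
are integers. (In~\cite{BCCK} they are also reduced, which we do not need.) Fix
an isomorphism $A(\C)\simeq A_\tau$ and write $\omega_\tau=\lambda\omega$, so
that
\begin{equation}
  \label{eq:lambda}
  \lambda^jM_j(\tau)=m_j\qquad\text{for }j\in\{4,6,10,12\}.
\end{equation}
Through the same isomorphism, we view each $K_\gamma$ as a subgroup
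of~$A(\Qbar)$. Following~\cite{BCCK}, for $f$ of weight~$k$ and
$\gamma\in S(\ell^i)$, we put
\[
  N(f,\gamma)=(12\lambda)^kf_\gamma(\tau)
  =\biggl(\frac{12\lambda\,\ell^{i+1}}{\det(\gamma^*\tau)}\biggr)^{k}
  f(\gamma\tau).
\]

\begin{thm}[{\cite[Thm.~4.11]{BCCK}}]
  \label{thm:main}
  For every p.p.~abelian surface~$A$ over~$\Q$, every prime~$\ell$ and each
  $i\in\{1,2\}$, the following holds.
  \begin{enumerate}
  \item Let $f$ be a modular form of even weight with integral Fourier
    coefficients. The numbers $N(f,\gamma)$ for $\gamma\in S(\ell^i)$ are
    algebraic integers, and form a Galois-stable set. More precisely, if
    $\sigma\in\Gal(\Qbar/\Q)$ sends $K_\gamma$ to~$K_{\gamma'}$, then it sends
    $N(f,\gamma)$ to $N(f,\gamma')$.
  \item If $K_\gamma$ is defined over~$\Q$, then $A/K_\gamma$ has modular
    invariants
    \[
      \bigl(N(M_4,\gamma):N(M_6,\gamma):N(M_{10},\gamma):N(M_{12},\gamma)\bigr)
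      \in\PP^{4,6,10,12}(\Q).
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $k$ be the weight of~$f$. The $r$-th elementary symmetric function of the
  numbers $N(f,\gamma)$ is $\lambda^{rk}\cdot12^{rk}g_r(\tau)$. By
  Lemma~\ref{lem:symmetric}, Proposition~\ref{prop:denominators}
  and~\eqref{eq:lambda}, it is a $\Z[\zeta]$-linear combination of monomials in
  the integers~$m_j$. The $N(f,\gamma)$ are therefore the roots of a monic
  polynomial over~$\Z[\zeta]$, so they are algebraic integers.

  For an $i$-step kernel~$K$, let $\omega_K$ be the unique $2$-form on~$A/K$
  whose pullback to~$A$ is~$\omega$. Take $K=K_\gamma$, and identify $A/K$
  with~$A_{\gamma\tau}$ by Lemma~\ref{lem:hecke}(3). The linear map in that
  lemma has determinant $\ell^{2i}/\det(\gamma^*\tau)$, so
  $\omega_{\gamma\tau}=\lambda\,\ell^{2i}\det(\gamma^*\tau)^{-1}\omega_K$.
  By~\eqref{eq:value}, this gives
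  \begin{equation}
    \label{eq:algebraic}
    N(f,\gamma)=(12\,\ell^{1-i})^k\,f(A/K,\omega_K).
  \end{equation}
  Since $A$, its polarization and~$\omega$ are defined over~$\Q$, any
  $\sigma\in\Gal(\Qbar/\Q)$ permutes the $i$-step kernels, and carries
  $(A/K,\omega_K)$ to $(A/\sigma K,\omega_{\sigma K})$. The rest of~(1) now
  follows from \eqref{eq:galois} and~\eqref{eq:algebraic}. For~(2),
  apply~\eqref{eq:algebraic} to $f=M_j$: the rational factors
  $(12\,\ell^{1-i})^j$ do not change the weighted projective point.
\end{proof}

\begin{remark}
  Identity~\eqref{eq:algebraic} is stated in~\cite[Lemma~4.10]{BCCK} without
  the factor~$\ell^{1-i}$. This factor is needed when $i=2$: for
  $\gamma=\Diag(1,\ell,\ell^2,\ell)$, the isogeny is
  $(z_1,z_2)\mapsto(z_1,\ell z_2)$, of determinant~$\ell$. Being rational, it
  has no effect on the theorem.
\end{remark}

\begin{remark}
  In~\cite{BCCK}, the scalar~$\lambda$ is introduced as a solution
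  of~\eqref{eq:lambda}. The only solutions are $\pm\lambda$, unless the
  weights~$j$ with $m_j\neq0$ have a common divisor greater than~$2$. Even
  then, all solutions give the same projective point in~(2). They also give the
  same set in~(1), since the symmetric functions above depend only on
  the~$m_j$. Only the labeling of this set by subgroups requires, here as
  in~\cite{BCCK}, that $\lambda$ and the~$K_\gamma$ come from the same
  isomorphism $A(\C)\simeq A_\tau$.
\end{remark}

\subsection{Certification}

The algorithms and the complexity bound of~\cite[\S\S4.5--4.6]{BCCK} use the
theorem only through its statement, so they are unchanged. For the reader's
convenience, we deduce the two tests on which they rest. These are essentially
\cite[Prop.~4.7 and Lemma~4.13]{BCCK}.

\begin{cor}
  Keep the notation of Theorem~\ref{thm:main}, and let $\gamma\in S(\ell^i)$.
  \begin{enumerate}
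  \item If $\End(A_{\Qbar})=\Z$, then $K_\gamma$ is defined over~$\Q$ if and
    only if $N(M_j,\gamma)\in\Z$ for all $j\in\{4,6,10,12\}$.
  \item For $m\in\Z$, we have $N(f,\gamma)=m$ if and only if
    \[
      \lvert N(f,\gamma)-m\rvert
      \prod_{\gamma'\in S(\ell^i)\setminus\{\gamma\}}
      \max\bigl\{1,\lvert N(f,\gamma')-m\rvert\bigr\}<1.
    \]
  \end{enumerate}
\end{cor}

\begin{proof}
  (1) If $K=K_\gamma$ is defined over~$\Q$, then the $N(M_j,\gamma)$ are
  Galois-invariant algebraic integers. Conversely, suppose that they lie
  in~$\Z$, and let $\sigma\in\Gal(\Qbar/\Q)$. By Theorem~\ref{thm:main}
  and~\eqref{eq:algebraic}, the surfaces $A/K$ and $A/\sigma K$ have the same
  modular invariants. They are therefore isomorphic over~$\C$, because modular
  forms of even weight separate the points of $\Gamma\backslash\Half_2$
  \cite{BB}. So $K$ and~$\sigma K$ are the kernels of two elements of equal
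  degree in $\Hom(A_\C,(A/K)_\C)\simeq\Z$. These agree up to sign, and
  $\sigma K=K$.

  (2) The conjugates of the algebraic integer $N(f,\gamma)-m$ are among the
  numbers $N(f,\gamma')-m$, so the left-hand side bounds the absolute value of
  its norm. A nonzero algebraic integer has norm at least~$1$ in absolute
  value.
\end{proof}

\begin{thebibliography}{BCCK23}

\bibitem[BB66]{BB}
W.~L. Baily, Jr. and A.~Borel,
\emph{Compactification of arithmetic quotients of bounded symmetric domains},
Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[BCCK23]{BCCK}
R.~van Bommel, S.~Chidambaram, E.~Costa and J.~Kieffer,
\emph{Computing isogeny classes of typical principally polarized abelian
surfaces over the rationals}, arXiv:2301.10118.

\bibitem[EZ85]{EZ}
M.~Eichler and D.~Zagier,
\emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai,
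\emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Ich09]{Ichikawa}
T.~Ichikawa,
\emph{Siegel modular forms of degree $2$ over rings},
J. Number Theory \textbf{129} (2009), 818--823.

\bibitem[Igu62]{Igusa62}
J.-I. Igusa,
\emph{On Siegel modular forms of genus two},
Amer. J. Math. \textbf{84} (1962), 175--200.

\bibitem[Igu79]{Igusa79}
J.-I. Igusa,
\emph{On the ring of modular forms of degree two over $\Z$},
Amer. J. Math. \textbf{101} (1979), 149--183.

\bibitem[Kie20]{Kieffer}
J.~Kieffer,
\emph{Evaluating modular equations for abelian surfaces}, arXiv:2010.10094.

\bibitem[KT15]{KT}
T.~Kikuta and S.~Takemori,
\emph{Sturm bounds for Siegel modular forms of degree $2$ and odd weights},
arXiv:1508.01610.

\bibitem[Lan76]{Lang}
S.~Lang,
\emph{Introduction to modular forms}, Springer, 1976.

\bibitem[Mum70]{Mumford}
D.~Mumford,
\emph{Abelian varieties}, Oxford University Press, 1970.

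\bibitem[Nag00]{Nagaoka}
S.~Nagaoka,
\emph{Note on mod $p$ Siegel modular forms},
Math. Z. \textbf{235} (2000), 405--420.

\end{thebibliography}

\end{document}
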